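\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Mordell-Weil groups and affine actions]
{Mordell-Weil groups of elliptic threefolds and
affine actions of plane curve groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
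We give a short proof of the theorem of Cogolludo-Agust\'in and Libgober
that, for an irreducible plane curve $F=0$ with only nodes and cusps, the
Mordell-Weil rank of the threefold $u^2+v^3=F(x,y,1)$ is the degree of the
Alexander polynomial of the curve. The sections of the threefold are built
directly from the Alexander module, by solving an additive Cousin problem
on $\PP^2$. This needs no Hodge theory, Albanese variety or resolution of
singularities. The same construction yields the bound $\frac53 d-2$ for the
degree of the Alexander polynomial and the description of the quasi-toric
relations of $F$. It also applies to a class of reducible and non-reduced
curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Alexander polynomial of a plane curve depends only on the fundamental
group of its complement. For curves with nodes and cusps it nevertheless
counts the independent ways of writing the equation of the curve as a square
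plus a cube of rational functions. In this paper we show how to pass from
the fundamental group to these functions directly.

Let $\cC=\{F=0\}\subset\PP^2$ be a curve of degree $d$. As usual in the
definition of the Alexander polynomial $\Delta_\cC(t)$, the line at infinity
$\cC_0=\{z=0\}$ is taken transversal to $\cC$. The equation
\begin{equation}\label{threefold}
W_F:\quad u^2+v^3=F(x,y,1)
\end{equation}
defines an elliptic curve over $\CC(x,y)$, whose group of points is the
Mordell-Weil group $\MW(W_F)$. Cogolludo-Agust\'in and Libgober proved the
following in \cite[Theorems 1.1 and 3.1]{CL} (cf.\ Theorem~\ref{thm-iso}
below).

\begin{theorem}\label{thm-main}
If $\cC$ is irreducible and has only nodes and ordinary cusps, then
$$\rk_\ZZ\MW(W_F)=\deg\Delta_\cC(t).$$
\end{theorem}

We know of two methods of proof in the literature. In \cite{CL} the Albanese
variety of a resolution of the cyclic plane $w^6=F(x,y,1)$ is shown to be a
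power of the elliptic curve $E_0$ with $j=0$. This uses mixed Hodge
structures on Milnor fibers and punctured neighborhoods, together with
Roan's decomposition theorem (cf.\ \cite{L2,Sa} for later developments).
Kloosterman instead computes the mixed Hodge structure on $H^4$ of a
singular projective model of \eqref{threefold} and shows that it is spanned
by divisors. He compares it with $\Delta_\cC$ either through the defect of a
linear system (cf.\ \cite{K1}, which rests on \cite{HK}) or through
Thom-Sebastiani type results (cf.\ \cite{K2}).

The proof given here takes place on $\PP^2$. Let $\omega=e^{2\pi i/6}$.
A homomorphism from the Alexander module to $\ZZ[\omega]$ makes the
fundamental group act on $\CC$ by affine maps, and we look for a multivalued
holomorphic function $\phi$ with this monodromy. Locally there is always
one: an elliptic integral near a cusp, and a constant near any other point.
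Two local solutions differ by $F^{1/6}$ times a section of a line bundle.
Line bundles on $\PP^2$ have no $H^1$, so a global $\phi$ exists. Up to
constant factors,
$$u=F^{1/2}\wp'(\phi),\qquad v=F^{1/3}\wp(\phi)$$
is then a rational solution of \eqref{threefold}, and all solutions arise in
this way.

Several of the ingredients are borrowed. The description of sections as
equivariant maps to $E_0$ is used in \cite{CL}, and our elliptic integral is
an explicit form of the observation made there that the local Albanese
variety of a cusp is $E_0$. Proposition~\ref{prop-alex} is essentially due
to Zariski \cite{Za} and Libgober \cite{L1}, and its proof adapts Libgober's
use of a neighborhood of the curve. The principle that the obstruction to
realizing given periods by a section lies in $H^1$ of a line bundle comes
from Kodaira's theory of elliptic surfaces (cf.\ \cite{Ko,CZ}). What we add
is that over $\PP^2$ this principle suffices, once the local problem at a
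cusp has been solved by hand.

The other two results stated in the introduction of \cite{CL} follow from
the same construction. Differentiating $\phi$ along a line gives, for
$d\ge2$, the inequality (cf.\ Theorem~\ref{thm-bound})
\begin{equation}\label{bound}
\deg\Delta_\cC\le \tfrac53\, d-2,
\end{equation}
which was later improved by other means in \cite{K1}. The second result
concerns \emph{quasi-toric relations}, that is, identities
$h_1^2+h_2^3+h_3^6F=0$ between non-zero forms
(cf.\ \cite[Theorem 1.2]{CL}, and section~\ref{sec-qt} for the terminology).

\begin{theorem}\label{thm-qt}
Let $\cC$ be as in Theorem~\ref{thm-main} and let $2s=\deg\Delta_\cC$.
The following conditions are equivalent:
\begin{enumerate}
\item $F$ satisfies a quasi-toric relation,
\item $F$ satisfies infinitely many inequivalent quasi-toric relations,
\item $s>0$.
\end{enumerate}
The classes of relations, together with a neutral element, form a group
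isomorphic to $\ZZ^{2s}$. Up to automorphisms of $E_0$, exactly one class is
primitive if $s=1$, and infinitely many are if $s\ge2$.
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec-prelim} lists the classical facts that we use and
interprets the Alexander module through affine actions.
Theorem~\ref{thm-main} and the inequality \eqref{bound} are proved in
section~\ref{sec-mw}, and Theorem~\ref{thm-qt} in section~\ref{sec-qt}.
Section~\ref{sec-other}, on which nothing else depends, carries the argument
over to other singularities. No result of \cite{CL} is used in the proofs.

\subsection{Notation}
Up to the end of section~\ref{sec-qt}, $\cC$ is as in
Theorem~\ref{thm-main}.

$f=F(x,y,1)$, \ $D=\cC\cup\cC_0$, \ $U=\PP^2\setminus D$.

$G=\pi_1(U)$, acting on the universal cover $\hat U$ of $U$.

$\hat B$ the preimage in $\hat U$ of $B\cap U$, for a subset
$B\subset\PP^2$.

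$\e:G\to G/G'=\ZZ$ the winding number of $f$. It equals $1$ on the
meridians of $\cC$ and $-d$ on those of $\cC_0$.

$w$ a holomorphic sixth root of $f$ on $\hat U$, so that
$w\circ\gamma=\omega^{\e(\gamma)}w$ for $\gamma\in G$.

$B_P$ a small ball about a point $P\in\PP^2$.

$G_P$ the stabilizer of a component of $\hat B_P$. It is the image of
$\pi_1(B_P\cap U)$ in $G$, and is defined up to conjugation.

$\Lambda=\ZZ[t,t^{-1}]$ and $R=\ZZ[\omega]=\Lambda/(t^2-t+1)$. On $R$ and
$\CC$, $t$ acts as $\omega$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Classical facts}
Let $E_0$ be the elliptic curve $u^2+v^3=1$ with origin at infinity.
Suitable constant multiples of $\wp'$ and $\wp$ identify $\CC/R$ with $E_0$,
and multiplication by $\omega$ becomes
\begin{equation}\label{cm}
(u,v)\mapsto(\omega^{-3}u,\ \omega^{-2}v).
\end{equation}
Besides the extension theorems of Riemann and Hartogs, we use the following.
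\begin{enumerate}
\item[(F1)] For a generic plane curve $Y$ of any given degree, $Y\cap U$ is
connected and $\pi_1(Y\cap U)\to G$ is onto. Equivalently, $\hat Y$ is
connected. This is the Zariski-Lefschetz theorem \cite[Theorem 1.1]{FL}
applied to a Veronese embedding of $U$.
\item[(F2)] For $k>0$ the analytic sheaf $\cO_{\PP^2}(-k)$ has $H^0=H^1=0$
(cf.\ \cite{Se}).
\item[(F3)] A meromorphic function on the complement of a finite subset of
$\PP^2$ is rational (theorems of Levi and Chow, cf.\ \cite{GH}).
\item[(F4)] A meromorphic map from a smooth complex surface to an elliptic
curve is holomorphic. Indeed, the pull-back of the invariant differential
extends over the isolated points of indeterminacy by Hartogs' theorem, and
its local primitives extend the map.
\end{enumerate}

\subsection{Alexander module and affine actions of the fundamental group}
Fix a meridian $\mu$ of $\cC$, so that $G=G'\rtimes\langle\mu\rangle$. The
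\emph{Alexander module} is $A=G'/G''$, with $t$ acting by
$\gamma\mapsto\mu\gamma\mu^{-1}$. It is finitely generated over $\Lambda$,
and $\Delta_\cC$ is the order of the torsion of $A\otimes\QQ$. Since
$G/G'=\ZZ$, the endomorphism $t-1$ of the noetherian module $A$ is
surjective, hence bijective.

Let $M$ be one of the $\Lambda$-modules $A$, $R$, $\CC$. On each of them
$t-1$ is bijective (note that $\omega-1=\omega^2$). Every
$\chi\in\Hom_\Lambda(A,M)$ defines an action of $G$ on $M$:
\begin{equation}\label{action}
(\gamma\mu^n)\cdot m=t^nm+\chi(\gamma)\qquad(\gamma\in G',\ n\in\ZZ).
\end{equation}
Conversely, an action of the form
$\gamma\cdot m=t^{\e(\gamma)}m+c(\gamma)$ with $c(\mu)=0$ is given by
\eqref{action}, with $\chi$ induced by $c|_{G'}$. Each meridian of $\cC$ has
exactly one fixed point in $M$. The whole group $G$ has a fixed point only
if $\chi=0$. The next two lemmas refer to the action \eqref{action}.

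\begin{lemma}\label{lem-fixed}
If $P\in\PP^2$ is not a cusp of $\cC$, then $G_P$ has a fixed point in $M$.
It is unique if $P\in\cC$.
\end{lemma}

\begin{proof}
If $P\in\cC$, then $D$ has normal crossings at $P$. So $G_P$ is abelian and
contains a meridian of $\cC$, whose unique fixed point it must preserve. If
$P\in\cC_0\setminus\cC$, then $G_P$ is generated by a meridian of $\cC_0$,
so it is conjugate to a subgroup of $G_Q$ with $Q\in\cC\cap\cC_0$. If
$P\in U$, then $G_P$ is trivial.
\end{proof}

\begin{lemma}\label{lem-curve}
Let $Y\subset\PP^2$ be a curve such that $G_P$ has exactly one fixed point
in $M$ for every $P\in Y$. Then $\chi=0$.
\end{lemma}

\begin{proof}
The locally constant $G$-equivariant maps $\hat B\to M$, for $B$ open, form
a sheaf on $\PP^2$. Its stalk at $P$ is the set of fixed points of $G_P$.
Along $Y$ the stalks are single points, so the sheaf has a section over $Y$.
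As for any sheaf, a section over the compact set $Y$ extends to a
neighborhood $N$ of $Y$ (cf.\ \cite[II, 3.3.1]{Go}). Now $N$ contains a
generic curve $Y'$ of the same degree as $Y$. By (F1) the section is
constant on $\hat Y'$, and its value is fixed by $G$.
\end{proof}

At a cusp $P$, the group $\pi_1(B_P\cap U)$ is the trefoil group. It is
generated by two meridians $\alpha,\beta$ with
$\alpha\beta\alpha=\beta\alpha\beta$.

\begin{prop}\label{prop-alex}
The module $A$ is annihilated by $t^2-t+1$. If $s$ is its rank over $R$,
then
$$\Delta_\cC=(t^2-t+1)^s,\qquad \Hom_\Lambda(A,R)\cong R^s,\qquad
\Hom_\Lambda(A,\CC)\cong\CC^s.$$
Moreover $s=0$ unless $6\mid d$.
\end{prop}

\begin{proof}
Take $M=A$ and $\chi=\mathrm{id}$. At a cusp $P$ write
$\alpha\cdot m=tm+a$ and $\beta\cdot m=tm+b$. The relation
$\alpha\beta\alpha=\beta\alpha\beta$ gives $(t^2-t+1)(a-b)=0$. Hence for
$\chi=(t^2-t+1)\,\mathrm{id}$ the meridians $\alpha$ and $\beta$ act in the
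same way, and $G_P$ has exactly one fixed point. Lemmas~\ref{lem-fixed}
and~\ref{lem-curve}, with $Y=\cC$, show that this $\chi$ is zero. The three
formulas follow because $R$ is a principal ideal domain.

If $6\nmid d$, then for any $\chi\in\Hom_\Lambda(A,\CC)$ a meridian of
$\cC_0$ acts with linear part $\omega^{-d}\ne1$, so it has exactly one fixed
point. The same two lemmas, with $Y=\cC_0$, give $\chi=0$.
\end{proof}

\section{Mordell-Weil group of the threefold of a cuspidal curve}
\label{sec-mw}

\subsection{Equivariant functions and the rank of the Mordell-Weil group}
By Proposition~\ref{prop-alex}, the following statement contains
Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-iso}
There is an isomorphism $\MW(W_F)\cong\Hom_\Lambda(A,R)$.
\end{theorem}

Fix $\chi\in\Hom_\Lambda(A,\CC)$ and let $G$ act on $\CC$ by \eqref{action}.

\begin{dfn}\label{dfn-chi}
A \emph{$\chi$-function} over an open set $B\subset\PP^2$ is a holomorphic
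function $\phi:\hat B\to\CC$ such that
\begin{enumerate}
\item[(a)] $\phi(\gamma p)=\gamma\cdot\phi(p)$ for all $\gamma\in G$ and
$p\in\hat B$,
\item[(b)] each branch of $\phi$ is bounded near each smooth point $Q\in B$
of $D$, that is, $\phi$ is bounded on each component of $\hat B_Q$ for $B_Q$
small enough.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem-local}
For every $P\in\PP^2$ there is a $\chi$-function over $B_P$.
\end{lemma}

\begin{proof}
It is enough to find a $G_P$-equivariant function satisfying (b) on one
component of $\hat B_P$, since (a) then defines it on the others. If $P$ is
not a cusp, take the constant given by Lemma~\ref{lem-fixed}.

Let $P$ be a cusp. Absorbing a unit into the local coordinates, we may
assume that $f=\xi^2+\eta^3$ on $B_P$. Then $(\xi/w^3,\eta/w^2)$ maps the
universal cover of $B_P\cap U$ to $E_0=\CC/R$. Let $\psi$ be a lift of this
map to $\CC$. As one approaches a smooth point of $\cC$ one has
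$\eta/w^2\to\infty$, so the map stays in a small disc about the origin of
$E_0$. Thus the branches of $\psi$ are bounded there. By \eqref{cm},
$$\psi\circ\alpha=\omega\psi+a_0,\qquad\psi\circ\beta=\omega\psi+b_0
\qquad(a_0,b_0\in R).$$

We claim that $a_0\ne b_0$. Otherwise $\psi$ would be unchanged along every
loop with $\e=0$. But let $(u,v)$ run over a loop in the affine part of
$E_0$ with non-zero period. For small $r>0$, $(\xi,\eta)=(r^3u,r^2v)$ is a
loop in $B_P$ on which $f=r^6$ is constant. Along its lift with $w=r$, the
function $\psi$ changes by that period. This proves the claim.

We can therefore solve the linear equations
$$\lambda a_0+(1-\omega)\kappa=\alpha\cdot0,\qquad
\lambda b_0+(1-\omega)\kappa=\beta\cdot0$$
for $\lambda,\kappa\in\CC$. They say that $\lambda\psi+\kappa$ satisfies (a)
for $\alpha$ and $\beta$, hence for all of $\pi_1(B_P\cap U)$. This group
acts on $\CC$ through $G_P$, so the function descends to a component of
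$\hat B_P$.
\end{proof}

\begin{prop}\label{prop-global}
There is exactly one $\chi$-function $\phi_\chi$ over $\PP^2$.
\end{prop}

\begin{proof}
Let $k=\lceil d/6\rceil$, and let $\cL\cong\cO_{\PP^2}(-k)$ be the sheaf of
holomorphic functions vanishing to order at least $k$ along $\cC_0$. If
$\phi$ is a $\chi$-function over $B$, then the $\chi$-functions over $B$ are
exactly the functions
\begin{equation}\label{torsor}
\phi+wh,\qquad h\in\cL(B).
\end{equation}
Indeed, let $h$ be holomorphic on $\hat B$. Condition (a) for $\phi+wh$
means that $h$ is $G$-invariant, that is, a function on $B\cap U$.
Condition (b) then means that $|f|^{1/6}|h|$ is bounded near the smooth
points of $D$. Now $f$ has a simple zero along $\cC$ and a pole of order $d$
along $\cC_0$. So this holds if and only if $h$ extends as a section of
$\cL$ over the smooth points of $D$. The finitely many singular points are
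removable by Hartogs' theorem.

By Lemma~\ref{lem-local}, $\PP^2$ is covered by balls $B_i$ carrying
$\chi$-functions $\phi_i$. The quotients $(\phi_i-\phi_j)/w$ form a cocycle
with values in $\cL$. Since $H^1(\cL)=0$, they equal $h_j-h_i$ for some
$h_i\in\cL(B_i)$, and the functions $\phi_i+wh_i$ glue. Uniqueness follows
from $H^0(\cL)=0$.
\end{proof}

By uniqueness, $\phi_\chi$ depends $\CC$-linearly on $\chi$. It is constant
only for $\chi=0$, since a constant value is a fixed point of $G$.

\begin{proof}[Proof of Theorem~\ref{thm-iso}]
Both groups embed in the group of holomorphic maps $\hat U\to E_0$. To
$\chi\in\Hom_\Lambda(A,R)$ we assign $\Phi_\chi=\phi_\chi \bmod R$. To a
non-zero point $\sigma=(u,v)\in\MW(W_F)$ we assign
$$\Phi_\sigma=(u/w^3,\ v/w^2),$$
which is holomorphic by (F4), and to zero the zero map. The second
assignment is additive and injective because it comes from an isomorphism of
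$W_F$ with $E_0$ over $\CC(x,y,w)$. We show that the two images coincide.

Near a smooth point of $D$, choose coordinates in which $D$ is the zero set
of the first one, and write them as $(\tau^6,\tau')$. Each branch of $w$ is
then a meromorphic function on a bidisc with coordinates $(\tau,\tau')$.

Let $\chi\ne0$, and define meromorphic functions $u,v$ on $\hat U$ by
$\Phi_\chi=(u/w^3,v/w^2)$. They satisfy $u^2+v^3=f$. Since $\chi$ takes
values in $R$, we have $\Phi_\chi\circ\gamma=\omega^{\e(\gamma)}\Phi_\chi$,
so by \eqref{cm} $u$ and $v$ are functions on $U$. A meridian at a smooth
point of $D$ has a fixed point in $\CC$ by Lemma~\ref{lem-fixed}, so its
sixth power acts trivially. Hence each branch of $\phi_\chi$ is
single-valued in $(\tau,\tau')$. Being bounded, it is holomorphic across
$\tau=0$. Thus $u$ and $v$ are meromorphic in $(\tau,\tau')$, and therefore
in $(\tau^6,\tau')$. By (F3) they are rational, and $\Phi_\chi=\Phi_\sigma$
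for $\sigma=(u,v)$.

Conversely, given $\sigma$, lift $\Phi_\sigma$ to $\phi:\hat U\to\CC$. By
\eqref{cm}, $\phi\circ\gamma=\omega^{\e(\gamma)}\phi+c(\gamma)$ with
$c(\gamma)\in R$. Since $1-\omega$ is a unit, we can add an element of $R$
to $\phi$ so that $c(\mu)=0$. Then $\phi$ satisfies (a) for some
$\chi\in\Hom_\Lambda(A,R)$. By (F4) each branch of $\Phi_\sigma$ is
holomorphic on the whole bidisc $(\tau,\tau')$. So are its lifts to $\CC$,
which gives (b). Hence $\phi=\phi_\chi$ and $\Phi_\sigma=\Phi_\chi$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\subsection{A bound on the degree of the Alexander polynomial}

\begin{theorem}\label{thm-bound}
If $d\ge2$, then $\rk\MW(W_F)=\deg\Delta_\cC\le\frac53d-2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-alex} we may assume that $d=6k$. Let $\ell$ be a
generic line, with affine coordinate $x$. For $\chi\in\Hom_\Lambda(A,\CC)$
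the function
$$q_\chi=w^5\,\frac{d\phi_\chi}{dx}$$
on $\hat\ell$ is $G$-invariant, so it is a function on $\ell\cap U$. By
Lemma~\ref{lem-fixed} and \eqref{torsor}, near a point of $\ell\cap D$ a
branch of $\phi_\chi$ is a constant plus $wh$, with $h$ a local section of
$\cL$. At a point of $\ell\cap\cC$ this shows that $q_\chi=\frac16f'h+fh'$
is holomorphic. At infinity $wh$ is holomorphic in $1/x$, so
$q_\chi=O(|x|^{5k-2})$. Thus $q_\chi$ is a polynomial of degree at most
$5k-2$.

If $q_\chi=0$, then $\phi_\chi$ is constant on $\hat\ell$ by (F1). So $G$
has a fixed point and $\chi=0$. The linear map $\chi\mapsto q_\chi$ is
therefore injective, and $s\le5k-1$.
\end{proof}

\begin{example}
Suppose that $f=g^2+h^3$ with polynomials $g,h$ of degrees $3k,2k$. The
function $\phi_\chi$ attached to the point $(g,h)$ is, up to a constant
factor, a primitive of the pull-back of $dv/u$ by $(g/w^3,h/w^2)$. This
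pull-back is $(3g\,dh-2h\,dg)/3w^5$. So $q_\chi$ is proportional to
$3gh'-2hg'$, in which the terms of degree $5k-1$ indeed cancel.
\end{example}

\section{Quasi-toric relations and elliptic pencils}\label{sec-qt}

Two relations $h_1^2+h_2^3+h_3^6F=0$ are called \emph{equivalent} if they
have the same quotients $h_1/h_3^3$ and $h_2/h_3^2$. Setting $z=1$ in
$$(u,v)=(i\,h_1/h_3^3,\ -h_2/h_3^2)$$
identifies the classes of relations with the non-zero elements of
$\MW(W_F)$. To see that every non-zero $(u,v)$ occurs, note that its
existence forces $s>0$, hence $d=6k$. Also $uv\ne0$, because $f$ is neither
a square nor a cube. One then homogenizes $u$ and $v$ to degrees $3k$ and
$2k$ and clears denominators.

Let $V$ be a smooth projective surface containing the minimal resolution of
the affine surface $w^6=f$. A class of relations corresponds to a non-zero
$\chi\in\Hom_\Lambda(A,R)$, and by (F4) the map $\Phi_\chi$ induces a
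morphism $\Phi:V\to E_0$. As in \cite{CL}, the class is \emph{primitive} if
the generic fiber of this pencil is irreducible.

\begin{prop}\label{prop-primitive}
The generic fiber of $\Phi$ has $[R:\chi(A)]$ irreducible components.
\end{prop}

\begin{proof}
The part of $V$ over $U$ has fundamental group $G'\langle\mu^6\rangle$,
which maps onto $\pi_1(V)$. By \eqref{action}, the image of $\pi_1(V)$ in
$\pi_1(E_0)=R$ is therefore $\chi(A)$.

By Lemmas~\ref{lem-fixed} and~\ref{lem-curve} there is a cusp $P$ at which
$G_P$ has no fixed point in $\CC$. There $\alpha\beta^{-1}$ acts as a
non-zero translation. So $\phi_\chi$ is unbounded on each component of
$\hat B_P$, however small $B_P$ is. The fiber $Z$ of $V$ over $P$ is the
exceptional curve of the simple elliptic singularity $w^6=\xi^2+\eta^3$, a
smooth curve of genus one. If $\Phi$ were constant on $Z$, it would map a
neighborhood of $Z$ into a small disc, and $\phi_\chi$ would be bounded on
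those components. Hence $\Phi|_Z$ is not constant.

In the Stein factorization $V\to S\to E_0$, the curve $S$ is thus dominated
by $Z$. So $S$ has genus one and $S\to E_0$ is unramified. Since $V\to S$
has connected fibers, $\pi_1(V)\to\pi_1(S)$ is onto. The degree of
$S\to E_0$ is therefore $[R:\chi(A)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-qt}]
The classes of relations are the non-zero elements of
$\Hom_\Lambda(A,R)\cong R^s\cong\ZZ^{2s}$. This gives everything except the
last sentence. By Proposition~\ref{prop-primitive}, the class
$(r_1,\dots,r_s)$ is primitive if and only if the $r_i$ generate the unit
ideal. For $s=1$ these are the six units, which form one orbit under the
automorphisms of the elliptic curve $E_0$. For $s\ge2$ the vectors
$(1,n,0,\dots,0)$, $n\in\ZZ$, lie in different orbits.
\end{proof}

\section{Curves with other singularities}\label{sec-other}

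The cusps entered the proof of Theorem~\ref{thm-iso} only through
Lemma~\ref{lem-local}, so the method applies whenever the local problem can
be solved. We illustrate this with singularities considered in
\cite[\S5]{CL}.

Let $\delta\in\{3,4,6\}$. Let $F=\prod F_i^{e_i}$ be a form of degree $d$,
with distinct irreducible $F_i$, $0<e_i<\delta$ and $\gcd(e_i)=1$. Let $\cC$
be its zero set, with $\cC_0$ transversal to $\cC$. As before $\e$ is the
winding number of $f$. Now $A$ is the abelianization of $\ker\e$, and $\mu$
is any element with $\e(\mu)=1$. Put $\omega=e^{2\pi i/\delta}$,
$R=\ZZ[\omega]$ and $w=f^{1/\delta}$. Let $s_\delta$ be the multiplicity of
$\omega$ as a root of the Alexander polynomial of $\cC$ relative to $\e$.
Let $W_F$ be given by
\begin{equation}\label{threefolds}
u^2+v^3=f^2\ \ (\delta=3),\qquad u^2+v^3=fv\ \ (\delta=4),\qquad
u^2+v^3=f\ \ (\delta=6).
\end{equation}
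The curve $E$ obtained by putting $f=1$ is $\CC/R$, formula \eqref{cm} holds
on it, and $(u/w^3,v/w^2)$ identifies $W_F$ with $E$ over $\CC(x,y,w)$.

\begin{table}[h]
\caption{Local solutions of \eqref{threefolds}}\label{tab}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$\delta$ & reduced type & $f$ & $(u,v)$\\
\hline\hline
$6$ & $\AAA_2$ & $\xi^2+\eta^3$ & $(\xi,\ \eta)$\\
$6$ & $\AAA_3$ & $\eta^2(\xi^2+\eta)$ & $(\xi\eta,\ \eta)$\\
$6$ & $\AAA_5$ & $\xi^2+\eta^6$ & $(\xi,\ \eta^2)$\\
$6$ & $\DD_4$ & $\eta^4(\xi^2+\eta^2)$ & $(\xi\eta^2,\ \eta^2)$\\
$6$ & $\DD_4$ & $\xi^3\eta^2(\xi+\eta)$ & $(\xi^2\eta,\ \xi\eta)$\\
$6$ & $\DD_4$ & $(\xi^3-\eta^3)^2$ &
$(\xi^3+\eta^3,\ -\sqrt[3]4\,\xi\eta)$\\
$6$ & $\DD_6$ & $\eta^2(\xi^2+\eta^4)$ & $(\xi\eta,\ \eta^2)$\\
\hline
$4$ & $\AAA_3$ & $\xi^2+\eta^4$ & $(\xi\eta,\ \eta^2)$\\
$4$ & $\DD_4$ & $\eta^2(\xi^2+\eta^2)$ & $(\xi\eta^2,\ \eta^2)$\\
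\hline
$3$ & $\DD_4$ & $\xi^3-\eta^3$ & $(\xi^3+\eta^3,\ -\sqrt[3]4\,\xi\eta)$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm-delta}
Suppose that at each singular point of $\cC$ either $\omega$ is not a root
of the local Alexander polynomial relative to $\e$, or $f$ has in suitable
coordinates one of the forms listed for $\delta$ in Table~\ref{tab}. Then
$\rk_\ZZ\MW(W_F)=2s_\delta$. If $s_\delta>0$, then $\delta\mid d$ and
$s_\delta\le\frac{\delta-1}{\delta}\,d-1$.
\end{theorem}

The hypothesis holds for the $\delta$-co-prime singularities of \cite{CL}
and for the $\delta$-essential ones of types $\AAA$ and $\DD$ in its
Tables 1--3. For $\delta=6$ the statements of \cite[\S5]{CL} involve the sum
$s_3+s_6$. Here each eigenvalue is counted on its own threefold, and we make
no claim about the sum.

\begin{proof}
We go through the steps of sections~\ref{sec-prelim} and~\ref{sec-mw}, with
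$\ker\e$, $\delta$ and $E$ in place of $G'$, $6$ and $E_0$.

\emph{The Alexander module.} For a suitable tubular neighborhood $N$ of
$\cC_0$, the set $N\cap U$ is an oriented punctured disc bundle over
$\cC_0\setminus\cC$. The meridian of $\cC_0$ is central in its fundamental
group, which maps onto $G$ by (F1). Hence $t^d=1$ on $A$. So $A\otimes\QQ$
is semisimple, $\Hom_\Lambda(A,R)\cong R^{s_\delta}$,
$\Hom_\Lambda(A,\CC)\cong\CC^{s_\delta}$, and $s_\delta=0$ unless
$\delta\mid d$.

\emph{Local solutions.} Every meridian of $\cC$ acts on $\CC$ as a
non-trivial rotation, so Lemma~\ref{lem-fixed} holds for $M=\CC$ away from
the singular points of $\cC$. Let $P$ be a singular point and
$\Gamma=\pi_1(B_P\cap U)$. The action of $\Gamma$ is given by the cocycle
$c(\gamma)=\gamma\cdot0$ for the character $\omega^\e$. If $\omega$ is not a
root of the local Alexander polynomial, the Wang sequence of the Milnor
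fibration shows that $H^1$ of $\Gamma$ with these coefficients vanishes.
Then $\Gamma$ has a fixed point, which is a local solution.

In the cases of the table, $f,u,v$ are weighted homogeneous of degrees
$\delta,3,2$. The quotient of $\{f\ne0\}$ by $\CC^*$ is a sphere with three
special points, each a puncture or an orbifold point. So $\Gamma$ is
generated by two elements and the class $\nu$ of a generic orbit. This class
is central and $\e(\nu)=\delta$. For any cocycle, $\nu$ thus acts as a
translation commuting with a non-trivial rotation, hence trivially. The
cocycles therefore form a space of dimension at most two.

Let $\psi$ be a lift of $(u/w^3,v/w^2)$ to $\CC$. Its branches are bounded
near smooth points of $\cC$, by (F4) applied in the coordinates
$(\tau,\tau')$. The map $(u,v)$ from the affine curve $f=1$ to $E$ is not
constant, so some loop on this curve has a non-zero period. Scaling this
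loop into $B_P$ shows that the cocycle of $\psi$ is not a coboundary.
Together with the coboundaries, which form a line, it spans all cocycles.
So some $\lambda\psi+\kappa$ is a local solution.

\emph{Gluing and conclusion.} Since $e_i/\delta<1$,
Proposition~\ref{prop-global} holds with $k=\lceil d/\delta\rceil$. The
proof of Theorem~\ref{thm-iso} changes in one place: $1-\omega$ need not be
a unit. It divides $\delta$, so the normalization $c(\mu)=0$ is possible for
$\delta\sigma$. Thus
$\delta\MW(W_F)\subset\Hom_\Lambda(A,R)\subset\MW(W_F)$, and the ranks
agree. Finally, for $d=\delta k$ the proof of Theorem~\ref{thm-bound} shows
that $\chi\mapsto w^{\delta-1}d\phi_\chi/dx$ embeds $\CC^{s_\delta}$ in the
polynomials of degree at most $(\delta-1)k-2$.
\end{proof}

\end{document}
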